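\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\title[Arithmetic functions at consecutive integers]
{Optimal Diophantine approximation with arithmetic functions at consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for almost all $\alpha>0$ and every $\eps>0$, there are
infinitely many $n$ with $|\phi(n+1)-\alpha\phi(n)|<n^{\eps}$. The exponent
is best possible. For all $\alpha>0$, including $\alpha=1$, we obtain the
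bound $n^{4/5+\eps}$. Both results hold also for the sum of divisors
function and for any fixed shift.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be Euler's function and let $\sigma(n)$ be the sum of the
divisors of $n$. The numbers $\phi(n)/n$ are dense in $[0,1]$ and the numbers
$\sigma(n)/n$ are dense in $[1,\infty)$, so one may ask how well they
approximate a given real number. Write $\Gamma$ for the least exponent such
that gaps between primes of size $x$ are at most $x^{\Gamma+o(1)}$. One
expects that $\Gamma=0$, and Baker, Harman and Pintz \cite{BHP} showed that
$\Gamma\le 0.525$. Wolke \cite{W} proved that, for each $\beta>1$ and
$c<1-\Gamma$, the inequality
\be\label{wolke}
\left|\frac{\sigma(n)}{n}-\beta\right|<n^{-c}
\ee
holds infinitely often. Harman \cite{Ha} later obtained $c=0.52$, and $c=0.61$
on the Riemann Hypothesis.

The problem is harder at consecutive integers, where two factorizations must
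be controlled at once. It is not known whether $\phi(n+1)=\phi(n)$ or
$\sigma(n+1)=\sigma(n)$ has infinitely many solutions, although Ford \cite{Fo}
has settled the corresponding question for certain larger shifts. Schinzel
\cite{Sc} showed that the ratios $\phi(n+1)/\phi(n)$ are dense in
$(0,\infty)$, and Erd\H os \cite{E} asked for a power saving in the
approximation of $1$. Alkan, Ford and Zaharescu \cite{AFZ} raised the question
of the true rate in Schinzel's theorem, and solved the problem of Erd\H os.
They proved that, for $g=\phi$ or $g=\sigma$, any $h\ge1$ and any $\alpha>0$,
the inequality
\be\label{ratio}
\left|\frac{g(n+h)}{g(n)}-\alpha\right|<n^{-c}
\ee
has infinitely many solutions when $c<(1-\Gamma)/(5-4\Gamma)$. With
$\Gamma\le0.525$ this gives $c<0.1637\ldots$. The Riemann Hypothesis raises the
bound to $1/6$, and the conjecture $\Gamma=0$ raises it to $1/5$. Even with the
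Elliott--Halberstam conjecture in addition, their method stops at $1/3$.

We show unconditionally that the true exponent in \eqref{ratio} is $1$ for
almost all $\alpha$, in the sense of Lebesgue measure.

\begin{theorem}\label{T1}
Let $g=\phi$ or $g=\sigma$, and let $h$ be a positive integer. For almost all
$\alpha>0$ and every $\eps>0$, the inequality
$$
|g(n+h)-\alpha g(n)|<n^{\eps}
$$
has infinitely many solutions, while $|g(n+h)-\alpha g(n)|<n^{-\eps}$ has only
finitely many.
\end{theorem}

A part of the proof gives the optimal exponent in Wolke's problem as well.

\begin{theorem}\label{T2}
For almost all $\beta>1$ and every $c<1$, the inequality \eqref{wolke} has
infinitely many solutions. The same is true of $|\phi(n)/n-\beta|<n^{-c}$ for
almost all $\beta\in(0,1)$.
\end{theorem}

For an individual $\alpha$ we prove less, but we reach the exponent that
\cite{AFZ} gives under the conjecture $\Gamma=0$.

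\begin{theorem}\label{T3}
Let $g=\phi$ or $g=\sigma$, and let $h$ be a positive integer. For every
$\alpha>0$ and every $c<1/5$, the inequality \eqref{ratio} has infinitely many
solutions.
\end{theorem}

{\bf Remarks.} Theorem \ref{T1} does not identify any particular $\alpha$, and
it says nothing about the equation $g(n+1)=g(n)$. Also, \cite{AFZ} treats
systems of several ratios and a general class of additive functions. We treat
one ratio, for $\phi$ and $\sigma$. The best exponent for two or more ratios
remains open.

\medskip

{\bf Corollaries.} Taking $\alpha=h=1$ in Theorem \ref{T3}, we find that each
of
$$
|\phi(n+1)-\phi(n)|<n^{4/5+\eps},\qquad |\sigma(n+1)-\sigma(n)|<n^{4/5+\eps}
$$
has infinitely many solutions, for every $\eps>0$.

Theorem \ref{T1} implies an analogue of Jarn\'ik's theorem: for $c\ge1$, the set
of $\alpha$ for which \eqref{ratio} holds infinitely often has Hausdorff
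dimension $1/c$. The natural cover gives the upper bound. For the lower bound
we use the mass transference principle \cite{BV}: if $r_n\to0$, $0<s<1$, and
almost every real number lies in infinitely many of the intervals
$(x_n-r_n^s,x_n+r_n^s)$, then the set of points in infinitely many of the
intervals $(x_n-r_n,x_n+r_n)$ has dimension at least $s$. It applies with
$x_n=\log(g(n+h)/g(n))$ and $r_n=n^{-c'}$, for any $c'>c$ and $s<1/c'$.

\medskip

{\bf The method.} In \cite{AFZ}, a sieve makes the uncontrolled prime factors
of $n$ and $n+h$ so large that they can be ignored. This accounts for most of
the loss in the exponent. We let those factors take part in the approximation.
Suppose that $n$ and $n+h$, of size $x$, both have prime factors of sizes close
to $x^{2/3},x^{2/9},x^{2/27},\ldots$. A theorem of Robert and Sargos \cite{RS}
shows that a pair of primes of size $Q$ refines an approximation from the scale
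$Q^{-1}$ to the scale $Q^{-3}$, in mean square. This leads to the scale
$x^{-2/3}$. The two largest primes are determined by $n$ and the other factors,
and their effect varies smoothly with $n$. This leads on to the scale $x^{-1}$.

Because the same shape is required of both integers, they can be found by the
pigeonhole principle among the values of $k$ linear forms. This idea comes from
Heath-Brown \cite{HB} and Hildebrand \cite{Hi}; for the device of adjoining
prescribed factors to the forms, see \cite{GGPY}. There is a conflict here. The
prescribed factors must supply the approximation down to a scale $x^{-\eta}$,
which limits $k$ to $O(1/\eta)$. Hence the probability of the shape, taken down
to primes of size $x^\eta$, has to be much larger than $\eta$. It turns out to
be so because $\log3>1$ (Lemma \ref{Lchain}). The prescribed factors are built
by the greedy procedure of \cite{W} and \cite{AFZ}. The use of one convolution
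factor with Fourier decay to absorb a loss $x^{o(1)}$ (Lemma \ref{Lenergy}) is
in the spirit of Shmerkin \cite{Sh}.

\section{Preliminaries for Theorems \ref{T1}, \ref{T2} and \ref{T3}}

If $g=\phi$, put $f(n)=\log(n/\phi(n))$ and $\Phi(v)=\log\frac{v}{v-1}$. If
$g=\sigma$, put $f(n)=\log(\sigma(n)/n)$ and $\Phi(v)=\log\frac{v+1}{v}$. Then
$f$ is additive and $f(p)=\Phi(p)$ for primes $p$. For $\ell\ge1$ and $v\ge2$,
\be\label{fbasic}
\frac1{2p}\le f(p^\ell)\le\frac2p,\qquad
\Phi(v)=\frac{2}{2v\mp1}+O(v^{-3}),
\ee
with the upper sign for $\phi$. In both cases $f(p^\ell)\to\log\frac p{p-1}$ as
$\ell\to\infty$. We write
$$
F(n)=f(n+h)-f(n),
$$
so that
\be\label{gF}
\frac{g(n+h)}{g(n)}=\left(1+\frac hn\right)\exp(\mp F(n)).
\ee
We use Huxley's theorem \cite{Hu} that $(X,X+H]$ contains $\sim H/\log X$ primes
when $X^{\theta}\le H\le X$, for any fixed $\theta>7/12$.

\begin{lemma}\label{Lgreedy}
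Given $k,B\ge1$ and $Z>0$, there is a constant $C$ with the following property.
Let $Y\ge C$ and let $\cS$ be a set of at most $B$ primes. Then there are step
functions $a_1,\ldots,a_k$ on $(0,Z]$, whose values are squarefree integers at
most $CY^6$ with no prime factor in $\cS$, such that
$$
0<z-f(a_i(z))\le 4/Y,
$$
and such that $(a_i(z),a_j(z'))=1$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Let $X_0$ be large in terms of $k$ and $B$. List the primes above $X_0$ that
are not in $\cS$, and let $\cP_i$ consist of every $k$th one, starting with the
$i$th. Consecutive members $p<p'$ of $\cP_i$ satisfy $p'-p\le p^{2/3}$, and so
\be\label{gap}
f(p)-f(p')\le (p')^{-5/4}\le f(p').
\ee
Start with the remainder $z$, and examine the primes $p\le Y$ of $\cP_i$ in
increasing order. If $f(p)$ is less than the current remainder, accept $p$ and
subtract $f(p)$. Otherwise reject $p$. Let $a_i(z)$ be the product of the
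accepted primes.

Since $\sum_{p\in\cP_i}f(p)$ diverges, uniformly in $\cS$, the first rejected
prime is bounded in terms of $k,B,Z$. From that point on, \eqref{gap} and
induction show that the remainder after examining $p$ is at most $f(p)$, and is
at most $p^{-5/4}$ if $p$ was accepted. In the latter case the next accepted
prime exceeds $p^{5/4}/2\ge p^{6/5}$. So the primes accepted after the first
rejection have product at most $Y^{1+5/6+(5/6)^2+\cdots}=Y^6$. The last prime
examined exceeds $Y/2$, so the final remainder is at most $4/Y$.
\end{proof}

The next lemma is a version of Heath-Brown's construction \cite{HB}. The new
point is (iii), which directs every pair of forms at the same target.

\begin{lemma}\label{Lforms}
Let $k\ge2$, let $\zeta$ be real and let $0<\rho<1$. There are positive
integers $W$, $M_i$, $B_i$ $(1\le i\le k)$ and $u_{ij}$, $v_{ij}$
$(1\le i<j\le k)$ such that, with $L_i(m)=M_im+B_i$:
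\begin{enumerate}
\item[(i)] every prime up to $\max(h,10/\rho)$ divides $W$, each $M_i$ has
exactly the same prime factors as $W$, and $(B_i,W)=1$;
\item[(ii)] $u_{ij}L_j(m)-v_{ij}L_i(m)=h$ identically, and every prime factor
of $u_{ij}v_{ij}$ divides $W$;
\item[(iii)] $|f(u_{ij})-f(v_{ij})-\zeta|\le\rho$.
\end{enumerate}
In particular $L_1(m),\ldots,L_k(m),W$ are pairwise coprime for every $m$.
\end{lemma}

\begin{proof}
For $p^\nu\|h$, $\nu\ge0$, let $b_p=\log\frac p{p-1}-f(p^\nu)$. Then $b_p\ge0$,
$b_p\to0$ and $\sum b_p=\infty$. Choose signs $s_p$ in turn, with $s_p=1$ when
the sum so far is at most $\zeta$ and $s_p=-1$ otherwise. Then
$\sum_p s_pb_p=\zeta$. Fix $w\ge\max(h,12k^2/\rho)$ with
$|\sum_{p\le w}s_pb_p-\zeta|\le\rho/3$. Let $E$ be a large integer. For
$p\le w$, put $\ell_i(p)=Ei$ if $s_p=1$, and $\ell_i(p)=E(k+1-i)$ if $s_p=-1$.

We choose integers $0<c_1<\cdots<c_k$ successively. Restrict $c_j$ to a residue
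class which ensures that $p^{\ell_j(p)}\|c_j$ for $p\le w$, and that
$c_j\not\equiv c_i\pmod p$ for all $i<j$ whenever $p>w$ divides a difference of
two of $c_1,\ldots,c_{j-1}$. This is possible since $w>k$. As $c_j$ runs over
the class, the quantity
$$
\sum_{i<j}\ \sum_{p>w,\ p\mid c_j-c_i}\frac1p
$$
has mean value at most $k/w$, so we may arrange that it is at most $2k/w$. Let
$\mathcal Q$ be the set of primes $p>w$ dividing some $c_j-c_i$ with $i<j$. By
construction each of them divides exactly one such difference, and
$\sum_{p\in\mathcal Q}1/p\le 2k^2/w$.

Choose $N>0$ as follows. For $p\le w$, let $N\equiv0\pmod{p^{Ek+1}}$. For
$p\in\mathcal Q$ with $p^\ell\|c_j-c_i$, $\ell\ge1$, choose $N$ modulo
$p^{\ell+1}$ so that $p^\ell\|N+c_i$ and $p^\ell\|N+c_j$. This can be done as
$p>2$, and then $p$ divides no other $N+c_l$. Let $W$ be the product of all these
moduli, put $d_i=(W,N+c_i)$, and define $L_i$ by
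$$
Wm+N+c_i=d_iL_i(m).
$$
Then (i) holds. Comparing the powers of each prime gives $c_j-c_i=(d_i,d_j)$.
Hence (ii) holds with $u_{ij}=hd_j/(d_i,d_j)$ and $v_{ij}=hd_i/(d_i,d_j)$.

A prime $p\le w$ contributes $s_p\{f(p^{\nu+E(j-i)})-f(p^\nu)\}$ to
$f(u_{ij})-f(v_{ij})$. If $E$ is large in terms of $w$, the sum of these terms
is within $\rho/3$ of $\sum_{p\le w}s_pb_p$. The primes in $\mathcal Q$
contribute at most $4k^2/w\le\rho/3$ in absolute value. This proves (iii).
\end{proof}

For the rest of this section and in Section 3, we fix $0<\eps\le10^{-3}$.

\begin{lemma}\label{Lchain}
There are an integer $r$, a number $0<\eta\le\eps/25$ and an unbounded set $\cX$
of positive reals, depending only on $\eps$, with the following property. For
$x\in\cX$ and $y=x^\eta$, there is a set $\cC$ of products $s=q_1\cdots q_r$ of
primes $q_1>\cdots>q_r$ such that
\begin{enumerate}
\item[(i)] $q_1>x^{2/9}$, $q_{j+1}>q_j^{1/3}$ for $j<r$, and $y^2<q_r\le y^4$;
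\item[(ii)] $x^{1/3+\eps}\le s\le x^{1/3+5\eps}$;
\item[(iii)] $V:=\sum_{s\in\cC}1/s\ge600/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $J$ with $19\cdot2^{-J}\le\eps$, and let $r>J$ be large. Write
$q_j=x^{u_j}$, and consider all tuples of primes with
$2/9+\eps<u_1\le2/9+2\eps$ and
$$
\frac13<\frac{u_{j+1}}{u_j}\le
\begin{cases}1/3+\eps&(1\le j<J),\\ 19/20&(J\le j<r).\end{cases}
$$
These satisfy (ii), because
$$
\tfrac13+\eps\le\tfrac32(1-3^{-r})u_1\le\sum_ju_j
\le\frac{u_1}{2/3-\eps}+19u_J\le\tfrac13+5\eps.
$$
Sum over $q_r,q_{r-1},\ldots,q_1$ in turn, using Mertens' theorem. Each of the
first $r-J$ summations gives a factor $\log(57/20)+o(1)$, and $\log(57/20)>1.04$.
So for large $x$ the tuples satisfy
$$
\sum\frac1{q_1\cdots q_r}\ge c_1\,1.04^{r},
$$
where $c_1>0$ depends only on $\eps$. Now $3^{-r-1}<u_r\le(19/20)^r$. This range
is covered by at most $2r+2$ intervals $(2\eta,4\eta]$, where $\eta$ is a power
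of $1/2$ and $\eta\le(19/20)^r$. One of them accounts for at least
$c_1\,1.04^r/(2r+2)$ of the sum, for an unbounded set of $x$. It remains to take
$r$ large enough.
\end{proof}

From now on $x\in\cX$ is large and $T=x^{2/3}$. With $\delta_b$ the unit mass at
$b$, and $q$ running over primes, define
$$
\mu=\sum_{s\in\cC}\frac{\delta_{f(s)}}{s},\qquad
\kappa=\sum_{y<q\le y^2}\frac{\delta_{f(q)}}{q}.
$$
Both measures have mass $O_\eps(1)$. For a finite positive measure $\nu$ on the
line we write $\widehat\nu(\tau)=\int\exp(2\pi i\tau b)\,d\nu(b)$.

\begin{lemma}\label{Lsmooth}
There are $\gamma=\gamma(\eps)>0$ and a measure $\kappa^+\ge\kappa$ of mass
$O_\eps(1)$ such that $\widehat{\kappa^+}(\tau)\ll_\eps x^{-\gamma}$ for
$y^4\le|\tau|\le x$.
\end{lemma}

\begin{proof}
Let $\gamma_1=2^{-2/\eta-4}$ and $R=y^{\gamma_1/4}$. Take Selberg's weights
$\lambda_d$ $(d\le R)$, for which $\lambda_1=1$, $|\lambda_d|\le1$ and
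$\sum\lambda_d\lambda_{d'}/[d,d']\le1/\log R$. Put
$$
\kappa^+=\sum_{y<n\le y^2}\frac1n\Big(\sum_{d\mid n}\lambda_d\Big)^2
\delta_{\Phi(n)}.
$$
Then $\kappa^+\ge\kappa$, and its mass is at most $\log y/\log R+O(R^2/y)$.

Let $d\le R^2$ and $y\le N<N'\le\min(2N,y^2)$, and put $L=N/d$ and $Z=|\tau|/N$.
Then $y^{1/2}\le L\le Z\le L^{2/\eta}$. Choose $2\le j\le2/\eta+2$ with
$L^{j-3/2}\le Z<L^{j-1/2}$. On $[L,2L]$, the $j$th derivative of
$v\mapsto\tau\Phi(dv)$ has order of magnitude $\theta=ZL^{-j}$, and
$L^{-3/2}\le\theta\le L^{-1/2}$. With $K=2^{j-1}$, van der Corput's estimate
\cite[Theorems 5.9, 5.11 and 5.13]{Ti} gives
$$
\sum_{N<d\ell\le N'}\exp(2\pi i\tau\Phi(d\ell))
\ll L\theta^{1/(2K-2)}+L^{1-2/K}\theta^{-1/(2K-2)}
\ll L^{1-1/(4K)}.
$$
The right side is $\ll Ly^{-\gamma_1}$. Expanding the square in $\kappa^+$ and
using partial summation, we obtain
$\widehat{\kappa^+}(\tau)\ll R^2y^{-\gamma_1}\log y\ll y^{-\gamma_1/3}$.
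\end{proof}

For a finite positive measure $\nu$ and $Q>0$, let
$$
\cE(\nu,Q)=Q\,(\nu\times\nu)\{(b,b'):|b-b'|\le1/Q\}.
$$
This is an increasing function of $\nu$. We need two standard facts, which follow
from cutting the line into intervals of length $1/Q$ and using Cauchy's
inequality and the Fej\'er kernel. First, uniformly in $\xi$,
\be\label{shift}
(\nu\times\nu)\{(b,b'):|b-b'-\xi|\le C/Q\}\ll_C\cE(\nu,Q)/Q.
\ee
Second, with absolute implied constants,
\be\label{fourier}
\cE(\nu,Q)\asymp\int_{-Q}^Q|\widehat\nu(\tau)|^2\,d\tau
\asymp\int_{-\infty}^\infty
\Big(Q\,\nu\big([\xi-\tfrac1Q,\xi+\tfrac1Q]\big)\Big)^2d\xi.
\ee
In particular $\cE(\nu,Q)\ll\cE(\nu,Q')$ when $Q\le Q'$.

The following is the case of exponent $-1$ in \cite[Theorem 2]{RS}.

\medskip

{\bf Theorem RS.} {\it For $M\ge2$ and $\Delta,\theta>0$, the number of
quadruples of integers $m_1,\ldots,m_4\in(M,2M]$ with
$$
\left|\frac1{m_1}+\frac1{m_2}-\frac1{m_3}-\frac1{m_4}\right|\le\frac{\Delta}{M}
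$$
is $\ll_\theta M^{2+\theta}+\Delta M^{4+\theta}$.}

\begin{lemma}\label{Lenergy}
For every finite positive measure $\beta$,
$$
\cE(\beta*\kappa*\mu*\mu,\,T)\ll_\eps\cE(\beta,y^4).
$$
\end{lemma}

\begin{proof}
Let $\theta=\gamma/r$. For an integer $Q\ge2$ let
$\mu_Q=Q^{-1}\sum_{Q<n\le2Q}\delta_{\Phi(n)}$, the sum being over all integers.
By \eqref{fbasic} and Theorem RS, applied to the numbers $2n\mp1$ with
$\Delta\ll Q^{-2}$, we have $\cE(\mu_Q*\mu_Q,Q^3)\ll Q^{1+\theta}$. We claim that,
for any finite positive measure $\lambda$,
\be\label{step}
\cE(\lambda*\mu_Q*\mu_Q,Q')\ll Q^{\theta}\,\cE(\lambda,Q)\qquad(Q'\le8Q^3).
\ee
It is enough to take $Q'=8Q^3$. Suppose that $|b+c-b'-c'|\le1/Q'$, where $c$ and
$c'$ lie in the support of $\mu_Q*\mu_Q$, and hence in $[0,2/Q]$. Then
$|b-b'|\le3/Q$. By \eqref{shift}, such pairs $(b,b')$ have
$\lambda\times\lambda$ measure $\ll\cE(\lambda,Q)/Q$, and for each of them the
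possible pairs $(c,c')$ have measure $\ll Q^{-2+\theta}$. This proves
\eqref{step}.

Place each $q_j$ in an interval $(Q_j,2Q_j]$ with $Q_j$ a power of $2$. Then
$\mu$ is majorized by a sum of $O(\log^rx)$ measures
$\mu_{Q_1}*\cdots*\mu_{Q_r}$. By Lemma \ref{Lchain}(i), each has
$$
T\le8Q_1^3,\qquad Q_j\le8Q_{j+1}^3,\qquad Q_r\le y^4.
$$
Using \eqref{fourier} and H\"older's inequality, and then applying \eqref{step}
with $Q=Q_1,\ldots,Q_r$ in turn, we get
\be\label{crude}
\cE(\beta*\mu*\mu,T)\ll(\log x)^{4r}x^{r\theta}\cE(\beta,y^4)
\ll x^{2\gamma}\cE(\beta,y^4).
\ee
Finally, replace $\kappa$ by $\kappa^+$, and split the Fourier integral in
\eqref{fourier} at $|\tau|=y^4$. By Lemma \ref{Lsmooth},
$$
\cE(\beta*\kappa^+*\mu*\mu,T)\ll\cE(\beta,y^4)+x^{-2\gamma}\cE(\beta*\mu*\mu,T),
$$
and the lemma follows from \eqref{crude}.
\end{proof}

We apply this lemma as follows. Take $Y=y^4$ in Lemma \ref{Lgreedy}, so that
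$a_i(z)\le y^{25}$ for large $x$. Let $z$ be uniformly distributed in an interval
of length $\rho$, and let $\beta$ be the distribution of $f(a_i(z))$. Any interval
of length $2/Y$ has $\beta$-measure at most $6/(\rho Y)$. Thus
$\cE(\beta,y^4)\le6/\rho$, and
\be\label{energy}
\cE(\beta*\kappa*\mu*\mu,\,T)\ll_\eps1/\rho.
\ee

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Put $c=1-23\eps$ and $k=\lfloor\eps/(25\eta)\rfloor$. Let $\zeta$ be real, let
$0<\rho\le1/(20k)$ and let $n_0\ge1$. Define
$$
U=\{\xi\in[\zeta-4\rho,\zeta+4\rho]:\ |F(n)-\xi|<n^{-c}\text{ for some }n\ge n_0\}.
$$
We shall prove that its Lebesgue measure satisfies
\be\label{goal}
|U|\gg\rho.
\ee
In this section implied constants depend at most on $\eps$. They do not depend
on $\zeta$, $\rho$ or $n_0$, or on the forms chosen below. The terms $o(1)$ refer
to $x\to\infty$ in $\cX$, with all these fixed.

Let us first deduce Theorem \ref{T1}. By \eqref{goal}, the set of $\xi$ with
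$|F(n)-\xi|\ge n^{-c}$ for all $n\ge n_0$ has no point of density. It is therefore
null. Letting $n_0\to\infty$ and $\eps\to0$ along sequences, we see that for
almost all $\xi$ and every $c<1$, the inequality $|F(n)-\xi|<n^{-c}$ holds
infinitely often. Since $g(n)=n^{1+o(1)}$, the first assertion of the theorem
follows from \eqref{gF}. The second follows from the Borel--Cantelli lemma, as
$\sum n^{-\theta}/g(n)$ converges for every $\theta>0$.

To prove \eqref{goal}, we need primes in progressions to a modulus as large as a
power of $x$. We use the following case of a theorem of Alford, Granville and
Pomerance \cite[Theorem 2.1]{AGP}.

\medskip

{\bf Theorem AGP.} {\it For all large $x$ there is a set $\mathcal D(x)$ of
$O(1)$ integers, each greater than $\log x$, such that
$$
\bigg|\sum_{\substack{p\le X\\ p\equiv a\ (\mathrm{mod}\ d)}}\log p
-\frac{X}{\phi(d)}\bigg|\le\frac{X}{10\,\phi(d)}
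$$
whenever $(a,d)=1$, $dx^{3/5}\le X\le x$, and no member of $\mathcal D(x)$ divides
$d$.}

\medskip

{\bf The construction.} Take $W$, $L_i$, $u_{ij}$, $v_{ij}$ from Lemma
\ref{Lforms}. (The bound \eqref{expect} below shows in particular that $k\ge2$;
this also follows from $\eta\le(19/20)^r$, as $r$ may be taken large.) Put
$$
\omega=\frac{W}{\phi(W)\log x}.
$$
Let $\cS$ consist of the prime factors of $W$ together with, for each member of
$\mathcal D(x)$ having a prime factor that does not divide $W$, one such prime.
Apply Lemma \ref{Lgreedy} with this set and $Y=y^4$.

Choose $z_1,\ldots,z_k$ independently and uniformly in $[\rho,2\rho]$, and write
$a_i=a_i(z_i)$ and $A=a_1\cdots a_k$. Then $A$ is squarefree and coprime to $W$,
and
\be\label{Abounds}
A\le y^{25k}\le x^\eps,\qquad f(A)\le2k\rho\le1/10.
\ee
The conditions $a_i\mid L_i(m)$ $(1\le i\le k)$ define one residue class modulo
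$A$. Choose $m$ uniformly among the $(1+o(1))x/A$ members of this class in
$(x,2x]$. We write $\PP$ for the resulting probability, and $\PP_z$ for the
probability conditional on $z_1,\ldots,z_k$.

Let $\cT$ be the set of integers $t=eqs$, where
$$
e\le y,\quad (e,W)=1,\quad f(e)\le\rho,\qquad
y<q\le y^2\ \text{ is prime},\qquad s\in\cC.
$$
The factors $e,q,s$ are pairwise coprime and are determined by $t$. Also
\be\label{tbounds}
x^{1/3+\eps}\le t\le x^{1/3+6\eps},\qquad f(t)\le\rho+o(1).
\ee
Let $E_i$ be the event that
$$
L_i(m)=a_itp\quad\text{with } t\in\cT,\ (t,A)=1,\ p\text{ prime}.
$$
Here $p\ge x^{2/3-7\eps}>a_it$, so $t$ and $p$ are determined by $m$ and $a_i$.

\medskip

{\bf A lower bound for one form.} Fix $z_1,\ldots,z_k$, and fix $t\in\cT$ coprime
to $A$. The further condition $t\mid L_i(m)$ places $m$ in one class modulo $At$.
The quotient $L_i(m)/(a_it)$ then runs through a progression with difference
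$d=M_iA/a_i\le x^{2\eps}$, from $X=L_i(x)/(a_it)$ to $(2+o(1))X$.

This progression is reduced. Indeed, a prime factor of $d$ divides $W$ or some
$L_l(m)$ with $l\ne i$, and these numbers are coprime to $L_i(m)$. Moreover, no
member of $\mathcal D(x)$ divides $d$. By the choice of $\cS$, such a member would
be composed of primes dividing $W$, and so would divide $M_i$; but it exceeds
$\log x$. Since $x^{2/3-7\eps}\le X\le x^{2/3}$ and $\phi(d)\le d\phi(W)/W$,
Theorem AGP shows that the number of primes in the progression is at least
$$
\frac{X}{2\phi(d)\log x}\ge\frac{\omega x}{2At}.
$$
Hence
\be\label{one}
\PP_z(E_i)\ge\left(\tfrac12+o(1)\right)\sum_{t\in\cT,\ (t,A)=1}\frac\omega t.
\ee

The sum of $\omega/e$ over all $e\le y$ coprime to $W$ is $\eta+o(1)$. The
multiples of a prime $p$ account for a proportion at most $1/p$ of this sum. So
the integers with $f(e)>\rho$ account for a proportion at most
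$\rho^{-1}\sum_{p>10/\rho}2p^{-2}\le1/5$. Those with $(e,A)>1$ account for a
proportion at most $\sum_{p\mid A}1/p\le2f(A)\le1/5$. At most $1/\eta$ primes
above $y$ divide $A$, so the condition $(qs,A)=1$ changes $\sum1/(qs)$ by only
$O(1/y)$. The sum in \eqref{one} is therefore at least
$(\frac35\log2+o(1))\eta V$, and $\PP(E_i)\ge\eta V/6$. By Lemma
\ref{Lchain}(iii),
\be\label{expect}
\sum_{i=1}^k\PP(E_i)\ge\frac{\eps}{50\eta}\cdot\frac{\eta V}6\ge2.
\ee
If $N$ is the number of events $E_i$ that occur, then $\binom N2\ge N-1$. Taking
expectations, we find indices $i<j$ with
\be\label{pair}
\PP(E_i\cap E_j)\ge k^{-2}.
\ee

\medskip

{\bf An upper bound for two forms.} Fix these indices and write $u=u_{ij}$,
$v=v_{ij}$. Fix $z_1,\ldots,z_k$, and fix $t,t'\in\cT$. Call $m$ \emph{good} if
$E_i\cap E_j$ occurs with $L_i(m)=a_itp$ and $L_j(m)=a_jt'p'$. There are no good
$m$ unless $A$, $t$ and $t'$ are pairwise coprime.

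We first show that any interval $I\subseteq(x,2x]$ with $|I|\gg x^{2/3+15\eps}$
satisfies
\be\label{sieve}
\PP_z(m\text{ is good and }m\in I)\ll\frac{\omega^2}{tt'}\cdot\frac{|I|}x.
\ee
The good $m$ lie in one class modulo $Att'\le x^{2/3+13\eps}$, which has
$\gg x^{2\eps}$ members in $I$. For each prime $\ell\le x^\eps$ not dividing
$WAtt'$, they avoid the roots of $L_i$ and $L_j$ modulo $\ell$, and these roots are
distinct. By the upper bound sieve \cite[Theorem 2.2]{HR}, their number is
$$
\ll\frac{|I|}{Att'}\prod_{\substack{\ell\le x^\eps\\ \ell\nmid WAtt'}}
\left(1-\frac2\ell\right)
\ll\frac{|I|\,\omega^2}{Att'}\left(\frac{Att'}{\phi(Att')}\right)^2.
$$
The last factor is bounded, by \eqref{fbasic}, \eqref{Abounds} and
\eqref{tbounds}. This proves \eqref{sieve}.

For a good $m$, put $n=vL_i(m)$, so that $n+h=uL_j(m)$. Define
\begin{align*}
b&=f(u)-f(v)+f(a_j)-f(a_i)+f(t')-f(t),\\
\Lambda&=\frac{a_jt'}{M_j}-\frac{a_it}{M_i}.
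\end{align*}
Neither quantity depends on $m$. We have $|b-\zeta|\le3\rho+o(1)$ and
$|\Lambda|\le x^{1/3+7\eps}$. The numbers $v,a_i,t,p$ are pairwise coprime, as are
$u,a_j,t',p'$. Also
$$
f(p)=\frac1p+O(p^{-2})=\frac{a_it}{M_im}+o(1/x),
$$
and similarly for $p'$. Therefore
\be\label{Fn}
F(n)=b+\frac{\Lambda}{m}+o(1/x).
\ee

The pairs $(t,t')$ with $|\Lambda|<x^{1/3}$ are negligible. For given $t$, this
condition confines $t'$ to an interval of length at most $2M_jx^{1/3}$, so
$\sum1/t'=o(1)$ by \eqref{tbounds}. Since $\sum_{t\in\cT}\omega/t\ll1$, the bound
\eqref{sieve} with $I=(x,2x]$ shows that these pairs contribute $o(1)$ to
$\PP(E_i\cap E_j)$.

Suppose now that $|\Lambda|\ge x^{1/3}$. Put
$$
D=|\Lambda|/x,\qquad\Delta=x^{-1+22\eps},
$$
so that $1/T\le D\le x^{-2/3+7\eps}$ and $\Delta<D$. Divide $(x,2x]$ into
intervals $I$ whose lengths lie between $\Delta x/(2D)$ and $\Delta x/D$. These are
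long enough for \eqref{sieve}. On each of them the function
$$
\psi(w)=b+\Lambda/w
$$
varies by at most $\Delta$. If $I$ contains a good $m$, then \eqref{Fn} gives
$$
|F(n)-\psi(w)|\le2\Delta<n^{-c}\qquad(w\in I).
$$
Here we used that $n/x$ is bounded above and below in terms of the forms, and
that $x$ is large. For the same reason $n\ge n_0$. Hence $\psi(I)\subseteq U$.

On $(x,2x]$ the function $\psi$ is monotonic, has $|\psi'|\ge D/(4x)$, and takes
values in $[b-D,b+D]$. So the intervals $I$ containing a good $m$ have total length
at most $4x\,|U\cap[b-D,b+D]|/D$, and \eqref{sieve} yields
\be\label{local}
\PP_z(m\text{ is good})\ll\frac{\omega^2}{tt'}\cdot\frac{|U\cap[b-D,b+D]|}{D}.
\ee

\medskip

{\bf Completion of the proof.} The scale $D$ depends on $a_i,a_j,t,t'$. To remove
this dependence we use the maximal function
$$
U^*(\xi)=\sup_{R>0}\frac{|U\cap[\xi-R,\xi+R]|}{2R},
$$
which satisfies $\int(U^*)^2\ll|U|$ by the Hardy--Littlewood maximal theorem. Since
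$D\ge1/T$, the last factor in \eqref{local} is at most $4U^*(\xi)$ whenever
$|\xi-b|\le1/T$. Thus
\be\label{maximal}
\PP_z(m\text{ is good})\ll\frac{\omega^2}{tt'}\;T\int_{b-1/T}^{b+1/T}U^*(\xi)\,d\xi.
\ee

Let $\nu$ be the average over $z_1,\ldots,z_k$ of the measure
$$
\sum_{t,t'\in\cT}\frac{\omega^2}{tt'}\,\delta_b,
$$
where no coprimality or size condition is now placed on the pair $(t,t')$. Let
$\beta_l$ be the distribution of $f(a_l)$. Let $\lambda=\omega\sum_e\delta_{f(e)}/e$,
the sum being over the $e$ allowed in the definition of $\cT$; this measure has mass
at most $1$. From the definition of $b$,
$$
|\widehat\nu|=|\widehat{\beta_i}|\,|\widehat{\beta_j}|\,
|\widehat\lambda\,\widehat\kappa\,\widehat\mu|^2
\ll|\widehat{\beta_j}|\,|\widehat\kappa|\,|\widehat\mu|^2.
$$
By \eqref{fourier} and \eqref{energy}, it follows that $\cE(\nu,T)\ll1/\rho$.

Sum \eqref{maximal} over $t$ and $t'$, and average over $z_1,\ldots,z_k$. By
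\eqref{pair}, Cauchy's inequality and \eqref{fourier},
\begin{align*}
k^{-2}&\ll\int U^*(\xi)\;T\,\nu\big([\xi-\tfrac1T,\xi+\tfrac1T]\big)\,d\xi+o(1)\\
&\ll|U|^{1/2}\,\cE(\nu,T)^{1/2}+o(1)\ll(|U|/\rho)^{1/2}+o(1).
\end{align*}
The set $U$ does not depend on $x$, and $k$ depends only on $\eps$. Letting
$x\to\infty$ in $\cX$ gives \eqref{goal}, and Theorem \ref{T1} is proved.

\bigskip

{\it Proof of Theorem \ref{T2}.} Let $\zeta>0$ and $0<\rho<1$, and define $U$ as
before with $f(n)$ in place of $F(n)$. By the density theorem, it is again enough
to prove \eqref{goal}.

Apply Lemma \ref{Lgreedy} with one function $a(z)$ and $Y=y^4$. Let $z$ be uniform
in $[\zeta,\zeta+\rho]$, and let $\beta$ be the distribution of $f(a(z))$. The
measure $\nu=\beta*\kappa*\mu*\mu$ has mass at least $1$. Its atoms correspond to
products $n=aqss'$ with $y<q\le y^2$ and $s,s'\in\cC$, and
$$
x^{2/3}\le n\le x^{2/3+12\eps}.
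$$
The products that are not squarefree carry mass $O(1/y)$. For every other product
the atom is at $f(n)$, and $n^{-c}>1/T$, so $[f(n)-1/T,f(n)+1/T]\subseteq U$. By
\eqref{fourier} and \eqref{energy},
$$
1\ll\int_UT\,\nu\big([\xi-\tfrac1T,\xi+\tfrac1T]\big)\,d\xi\ll(|U|/\rho)^{1/2},
$$
as required. \qed

\section{Dealing with a prescribed target}

We now prove Theorem \ref{T3}. As in \cite{AFZ}, we take $n$ to be a multiple of a
large prime and sieve $n+h$. There the multiplier is a single integer, whose size
is governed by gaps between primes. Here it runs over a large family, and the
large sieve makes its size unimportant.

Fix a real number $\zeta$ and a small $\eps>0$, and let $z$ be large. Implied
constants in this section may depend on $h$, $\zeta$ and $\eps$. Choose an even
multiple $b$ of $h$ such that
$$
\zeta_0:=f(hb)-f(h)-\zeta>0.
$$

\begin{lemma}\label{Lfamily}
There is a set $\cA$ of at least $z^{3/2-\eps}$ integers $a\le z^{5/2+\eps}$, each
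coprime to $b$ and satisfying $|f(a)-\zeta_0|\le2/z$.
\end{lemma}

\begin{proof}
Fix $R$ with $(5/7)^R\le\eps/10$. For $0\le l\le R$ put
$\Delta_l=z^{-(5/7)^{R-l}}$, so that $\Delta_{l+1}=\Delta_l^{7/5}$ and
$\Delta_R=1/z$. Lemma \ref{Lgreedy}, with target $\zeta_0-\Delta_0$ and
$Y=4/\Delta_0$, gives an integer $a_0\ll\Delta_0^{-6}$ coprime to $b$ with
$\zeta_0-f(a_0)\in[\Delta_0,2\Delta_0]$.

Suppose that $l<R$ and $\zeta_0-f(a_l)\in[\Delta_l,2\Delta_l]$. The real numbers
$v$ with
$$
\zeta_0-f(a_l)-\Phi(v)\in[\Delta_{l+1},2\Delta_{l+1}]
$$
form an interval of length $\asymp\Delta_l^{-3/5}$, on which $v\asymp1/\Delta_l$.
By Huxley's theorem it contains $\gg\Delta_l^{-3/5}/\log z$ primes $p$ that do not
divide $a_0b$. For any one of them, put $a_{l+1}=a_lp$. Different steps use disjoint
ranges of primes, so different choices lead to different integers $a_R$. With
$$
\Pi=\prod_{l<R}\Delta_l^{-1}=z^{\frac52(1-(5/7)^R)},
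$$
we obtain $\gg\Pi^{3/5}(\log z)^{-R}$ integers $a_R$, each of size
$\ll\Delta_0^{-6}\Pi$. The lemma follows.
\end{proof}

Put $P=z^{5/2+4\eps}$ and $D=z^{2+\eps}$, and let $N$ be the number of primes in
$(P,2P]$. Let $S$ count the pairs $(a,p)$, with $a\in\cA$ and $P<p\le2P$, for which
$(ap+1)/b$ is an integer with no prime factor less than $z$. Let $\lambda_d$
$(d\le D)$ be the lower bound weights of the linear sieve \cite{Iw} for the primes
less than $z$; they satisfy $|\lambda_d|\le1$. Then
\be\label{S}
S\ge\sum_{d\le D}\lambda_d\,\#\{(a,p):ap\equiv-1\ (\mathrm{mod}\ bd)\}.
\ee

Express the congruence by means of Dirichlet characters. As $P>bD$, the principal
characters contribute
$$
\frac N{\phi(b)}\sum_{a\in\cA}\ \sum_{\substack{d\le D\\(d,a)=1}}
\lambda_d\frac{\phi(b)}{\phi(bd)}.
$$
The inner sum involves a multiplicative density whose value at a prime $\ell$ is
$0$, $1/\ell$ or $1/(\ell-1)$, and is at most $1/2$. It satisfies the condition for
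a sieve of dimension one, uniformly in $a$. Since $\log D/\log z=2+\eps>2$, the inner
sum is $\gg1/\log z$. So the main term in \eqref{S} is $\gg|\cA|P/\log^2z$.

Passing to primitive characters, we see that the other characters contribute
\be\label{chars}
\ll\log z\ \max_{l\le bD}\sum_{1<q\le bD}\frac1{\phi(q)}
\sideset{}{^*}\sum_{\chi\bmod q}
\bigg|\sum_{\substack{a\in\cA\\(a,l)=1}}\chi(a)\bigg|\,
\bigg|\sum_{P<p\le2P}\chi(p)\bigg|.
\ee
For $q\le z\le P^{2/5}$, estimate the sum over $a$ trivially and use the
Bombieri--Vinogradov theorem in its form for primitive characters
\cite[Chapter 28]{Da}. These terms of the sum are $\ll|\cA|P(\log z)^{-10}$. For
$Q<q\le2Q$ with $z\le Q\le bD$, note that every $a\in\cA$ is less than $P$. Cauchy's
inequality and the large sieve \cite[Chapter 27]{Da} bound these terms by
$$
\ll\frac{Q^2+P}{Q}\,(|\cA|P)^{1/2}\ll D\,(|\cA|P)^{1/2}\ll z^{-\eps/2}|\cA|P,
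$$
because $P/z\le D$ and $|\cA|P\ge z^{4+3\eps}$. Thus \eqref{chars} is smaller than
the main term, and $S>0$.

Take a pair counted by $S$. Write $ap+1=bm$ and $n=hap$, so that $n+h=hbm$ and
$P<n\ll z^{5+5\eps}$. The integer $m$ has $O(1)$ prime factors, all at least $z$.
Therefore
$$
F(n)=f(hb)+f(m)-f(h)-f(a)-f(p)=\zeta+O(1/z),
$$
and so $F(n)-\zeta\ll n^{-1/(5+5\eps)}$. Since $z$ can be arbitrarily large and
$\eps$ arbitrarily small, Theorem \ref{T3} follows from \eqref{gF}. \qed

\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, {\it There are
infinitely many Carmichael numbers}, Ann. of Math. (2) {\bf 139} (1994), 703--722.

\bibitem{AFZ} E. Alkan, K. Ford and A. Zaharescu, {\it Diophantine approximation
with arithmetic functions, I}, Trans. Amer. Math. Soc. {\bf 361} (2009), 2263--2275.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, {\it The difference between
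consecutive primes, II}, Proc. London Math. Soc. (3) {\bf 83} (2001), 532--562.

\bibitem{BV} V. Beresnevich and S. Velani, {\it A mass transference principle and
the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2)
{\bf 164} (2006), 971--992.

\bibitem{Da} H. Davenport, {\it Multiplicative number theory}, 3rd ed.,
Springer-Verlag, New York, 2000.

\bibitem{E} P. Erd\H os, {\it Some remarks on Euler's $\phi$ function}, Acta
Arith. {\bf 4} (1958), 10--19.

\bibitem{Fo} K. Ford, {\it Solutions of $\phi(n)=\phi(n+k)$ and
$\sigma(n)=\sigma(n+k)$}, Int. Math. Res. Not. (2022), no. 5, 3561--3570.

\bibitem{GGPY} D. A. Goldston, S. W. Graham, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m,
{\it Small gaps between almost primes, the parity problem, and some conjectures of
Erd\H os on consecutive integers}, Int. Math. Res. Not. (2011), no. 7, 1439--1450.

\bibitem{HR} H. Halberstam and H.-E. Richert, {\it Sieve methods}, Academic Press,
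London, 1974.

\bibitem{Ha} G. Harman, {\it Diophantine approximation with multiplicative
functions}, Monatsh. Math. {\bf 160} (2010), 51--57.

\bibitem{HB} D. R. Heath-Brown, {\it The divisor function at consecutive
integers}, Mathematika {\bf 31} (1984), 141--149.

\bibitem{Hi} A. Hildebrand, {\it On a conjecture of Balog}, Proc. Amer. Math. Soc.
{\bf 95} (1985), 517--523.

\bibitem{Hu} M. N. Huxley, {\it On the difference between consecutive primes},
Invent. Math. {\bf 15} (1972), 164--170.

\bibitem{Iw} H. Iwaniec, {\it Rosser's sieve}, Acta Arith. {\bf 36} (1980),
171--202.

\bibitem{RS} O. Robert and P. Sargos, {\it Three-dimensional exponential sums with
monomials}, J. Reine Angew. Math. {\bf 591} (2006), 1--20.

\bibitem{Sc} A. Schinzel, {\it On functions $\phi(n)$ and $\sigma(n)$}, Bull.
Acad. Pol. Sci. Cl. III {\bf 3} (1955), 415--419.

\bibitem{Sh} P. Shmerkin, {\it On the exceptional set for absolute continuity of
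Bernoulli convolutions}, Geom. Funct. Anal. {\bf 24} (2014), 946--958.

\bibitem{Ti} E. C. Titchmarsh, {\it The theory of the Riemann zeta-function}, 2nd
ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.

\bibitem{W} D. Wolke, {\it Eine Bemerkung \"uber die Werte der Funktion
$\sigma(n)$}, Monatsh. Math. {\bf 83} (1977), 163--166.

\end{thebibliography}
\end{document}
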